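\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\Proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill $\Box$ \bigskip}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\e{{\bf e}}
\def\g{\mathfrak{g}}
\def\Ob{\overline{\cal O}}
\def\cO{{\cal O}}
\def\cF{{\cal F}}
\def\cS{{\cal S}}
\def\cN{{\cal N}}
\def\cW{{\cal W}}
\def\cY{{\cal Y}}
\def\cZ{{\cal Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{PRINCIPAL NILPOTENT PAIRS,\\ CRYSTAL GRAPHS\\
AND A CONJECTURE OF GINZBURG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginzburg conjectured that the coordinate ring of the orbit closure of a
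principal nilpotent pair is isomorphic to $\C[G/T]$ as a $G$-module. We
disprove this for the pair attached to any non-rectangular Young diagram.
For hooks, we obtain all the bigraded multiplicities from crystal graphs,
and we show that the isomorphism holds once a second orbit closure is
added. We also prove the conjecture for an infinite family of pairs in
type $D$.
\end{abstract}

\section{Introduction}

By a theorem of Kostant \cite{Ko}, the ring of functions on the nilpotent
cone of a semisimple Lie algebra is isomorphic to $\C[G/T]$ as a
$G$-module. The degrees in which an irreducible module occurs are its
generalized exponents. In type $A$, they can be computed from the lengths
of the strings through the vertices of weight zero of the crystal graph
\cite{LLT} (see also \cite{LL}).

The nilpotent cone is the closure of the principal nilpotent orbit.
Ginzburg \cite{Gi} found an analogue of this orbit for pairs of commuting
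elements. For $\mathfrak{sl}_n$, these {\it principal nilpotent pairs} are
indexed, up to transposition, by the Young diagrams with $n$ cells.

Ginzburg conjectured that Kostant's isomorphism holds for the orbit closure
of every principal nilpotent pair \cite[Conjecture 2.5]{Gi}. As the
coordinate ring is now bigraded, this would give $(q,t)$-analogues of all
the multiplicities of the zero weight. He also expected his two-variable
theory to be related to the Kostka-Macdonald polynomials. We know of no
earlier decision of the conjecture.

We show that the conjecture is false. If the diagram has at least two
corners, then infinitely many irreducible modules are missing from the
coordinate ring (Theorem~\ref{MISS}). The argument is elementary. Another
family of modules does have the predicted multiplicities for every
diagram, and Haiman's theorem \cite{Ha} identifies their
$(q,t)$-analogues with the Kostka-Macdonald polynomials
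(Theorem~\ref{MAC}).

Our main result (Theorem~\ref{HOOK}) says what replaces the conjecture
when the diagram is a hook. The multiplicities in the orbit closure count
the vertices of weight zero which satisfy a condition on two colours of
the crystal graph. The other vertices are recovered by adding the orbit of
the transposed pair.

Finally, the conjecture is true for the pairs which come from the
subalgebras $\mathfrak{so}_{2p+1}\oplus\mathfrak{so}_{2r+1}$ of
$\mathfrak{so}_{2p+2r+2}$ (Theorem~\ref{ORTH}).

\section{Principal nilpotent pairs}

Let $\g$ be a complex semisimple Lie algebra, $G$ its adjoint group and
$T$ a maximal torus. A commuting pair $\e=(e_1,e_2)$ in $\g$ is a {\it
principal nilpotent pair} if its centralizer has dimension $\rk\g$, and if
$(t_1e_1,t_2e_2)$ is conjugate to $\e$ for all $t_1,t_2\in\C^*$. We denote
by $\cO_\e\subset\g\times\g$ its orbit. The conjecture of \cite{Gi} asserts
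that
\begin{equation}\label{CONJ}
\C[\Ob_\e]\simeq\C[G/T]\qquad\mbox{as $G$-modules.}
\end{equation}
Kostant's theorem is the case $e_2=0$.

Until Section~\ref{SO} we take $\g=\mathfrak{sl}_n$, and we let $G=GL_n$
act in place of the adjoint group. Put $V=\C^n$. The irreducible modules
of the adjoint group are the $V_\lambda$, where $\lambda\in\Z^n$ is
dominant with sum zero. Let $\cY$ be a closed variety of pairs of
matrices, stable under conjugation and under the two dilations. A {\it
covariant} is a $G$-equivariant polynomial map $\cY\to V_\lambda$. We set
$$
m_\lambda(\cY;q,t)=\sum_{a,b}q^at^b\,
\dim\{\mbox{covariants $\cY\to V_\lambda$ of bidegree $(a,b)$}\}\,.
$$
This is the bigraded multiplicity of $V_\lambda^*$ in $\C[\cY]$. Thus
(\ref{CONJ}) says that $m_\lambda(\Ob_\e;1,1)$ is the dimension of the zero
weight space $V_\lambda(0)$, for every $\lambda$.

Let $\mu$ be a partition of $n$, with cells $(i,j)$, where $j\ge0$ and
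$0\le i<\mu_{j+1}$. Let $A_\mu$ be the quotient of $\C[x,y]$ by the
monomials $x^iy^j$ such that $(i,j)$ is not a cell. Identify $V$ with
$A_\mu$. The multiplications by $x$ and $y$ form a principal nilpotent
pair $\e$, and so do their transposes \cite{Gi}. We denote the two orbits
by $\cO_\mu$ and $\cO_\mu^T$. Both have dimension $n^2-n$. The space
$\Ker e_1\cap\Ker e_2$ is spanned by the corners of $\mu$.

\section{Crystal graphs and pairs of flags}\label{FLAGS}

Let $f_1,\ldots,f_{n-1}$ be the lowering Chevalley generators. Let
$B(\lambda)$ be the crystal of $V_\lambda$, with operators $\tilde f_i$,
and put $\varphi_i(b)=\max\{k\mid\tilde f_i^{\,k}b\ne0\}$. We identify
$B(\lambda)$ with the upper global basis of $V_\lambda$. It has the
following properties \cite[\S5]{Ka}.

\begin{itemize}
\item[(B1)] $\Ker f_i^{k+1}$ is spanned by the $b$ such that
$\varphi_i(b)\le k$.
\item[(B2)] If $k=\varphi_i(b)$, then $f_i^kb$ is a nonzero multiple of
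$\tilde f_i^{\,k}b$.
\end{itemize}

Let $B(\lambda)_0$ be the set of vertices of weight zero. Such a vertex
lies at the middle of each of its strings. As in \cite{LLT}, we call
$d_i(b)=\varphi_i(b)$ its {\it exponents}. Fix $p$ with $1\le p\le n-2$.
We say that $b\in B(\lambda)_0$ is {\it $p$-additive} if
$$
\varphi_p\bigl(\tilde f_{p+1}^{\,d_{p+1}(b)}\,b\bigr)=d_p(b)+d_{p+1}(b)\,.
$$
That is, $\varphi_p$ increases by one at each step when one goes from $b$
to the end of its string of colour $p+1$.

This condition has a meaning on the variety $\cF=G/B\times G/B^-$, where
$B$ and $B^-$ are the upper and lower triangular subgroups. The $G$-orbits
in $\cF$ are
$$
\cF_w=\{(gB,hB^-)\mid h^{-1}g\in B^-wB\}\,,\qquad w\in S_n\,.
$$
The closure of $\cF_w$ has codimension $\ell(w)$, and it is the union of
the $\cF_{w'}$ with $w'\ge w$ in the Bruhat order. Let $D_i$ be the
closure of $\cF_{s_i}$, and let $\Omega$ be that of $\cF_{s_ps_{p+1}}$. If
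$u_1,\ldots,u_n$ is the standard basis of $V$, then $\Omega$ is defined by
the Schubert condition
\begin{equation}\label{OMEGA}
\dim\bigl(g\langle u_1,\ldots,u_{p+1}\rangle\cap
h\langle u_{p+1},\ldots,u_n\rangle\bigr)\ge2\,.
\end{equation}

We lift the fundamental weights to $GL_n$ by
$$
\varpi_i=\epsilon_1+\cdots+\epsilon_i\quad(i\le p)\,,\qquad
\varpi_i=-\epsilon_{i+1}-\cdots-\epsilon_n\quad(i>p)\,.
$$
The letter $\nu$ will always denote a weight $\sum_ik_i\varpi_i$ with all
$k_i\ge0$. These are the dominant weights whose coordinate of index $p+1$
is zero. Let $v_\nu$ be a highest weight vector of $V_\nu$, and $v_{-\nu}$
the dual lowest weight vector of $V_\nu^*$. By the Borel-Weil theorem, the
functions
$$
(g,h)\longmapsto\xi(gv_\nu\otimes hv_{-\nu})\,,\qquad
\xi\in(V_\nu\otimes V_\nu^*)^*\,,
$$
form the space $\cS_\nu$ of sections of a line bundle $L_\nu$ on $\cF$.
Their sum $\cS=\bigoplus_\nu\cS_\nu$ is a graded algebra. For a closed
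subset $Y$ of $\cF$, let $I(Y)$ be the ideal spanned by the sections which
vanish on $Y$. The invariant section
$\delta_i=\langle hv_{-\varpi_i},gv_{\varpi_i}\rangle$ has divisor $D_i$,
so that $I(D_i)=\delta_i\cS$.

\begin{lemma}\label{SUM}
If $Y_1$ and $Y_2$ are closed $G$-stable subsets of $\cF$, then
$I(Y_1\cap Y_2)=I(Y_1)+I(Y_2)$.
\end{lemma}

\Proof In positive characteristic, $\cF$ has a Frobenius splitting
compatible with all the closures of $G$-orbits \cite{MR}. We use two
standard consequences, valid over $\C$ for a product $\cF'$ of two partial
flag varieties \cite[\S\S1.1, 1.2, 1.6, 2.3]{BK}. First, the
scheme-theoretic intersection of two closed $G$-stable subsets of $\cF'$
is reduced. Second, the ideal sheaf ${\cal I}$ of such a subset satisfies
$H^1(\cF',{\cal I}\otimes L)=0$ for every ample $L$.

The bundle $L_\nu$ is the pull-back of an ample bundle $L$ by a projection
$\pi:\cF\to\cF'$, and the two bundles have the same sections. The
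$G$-orbits in $\cF'$ correspond to the double cosets of the stabilizer of
$\nu$ in $S_n$. Each double coset has a greatest element, and its orbit
lies in $\pi(Y_j)$ if and only if the orbit of this element lies in $Y_j$.
Hence, with $Y'_j=\pi(Y_j)$, we have $\pi(Y_1\cap Y_2)=Y'_1\cap Y'_2$. It
remains to tensor by $L$ the exact sequence
$$
0\to{\cal I}_{Y'_1\cup Y'_2}\to{\cal I}_{Y'_1}\oplus{\cal I}_{Y'_2}
\to{\cal I}_{Y'_1\cap Y'_2}\to0
$$
and to take sections. \cqfd

We shall treat two cases together:
$$
\begin{array}{llll}
{\rm(I)} & Y=\cF\,, & K=\{1,\ldots,n-1\}\,, &
B'(\lambda)=B(\lambda)_0\,;\\[3pt]
{\rm(II)} & Y=\Omega\,, & K=\{1,\ldots,n-1\}\setminus\{p,p+1\}\,, &
B'(\lambda)=\{\mbox{$p$-additive $b$}\}\,.
\end{array}
$$

\begin{proposition}\label{FREE}
In both cases, $\cS/I(Y)$ has a homogeneous basis as a module over
$\C[\delta_i\mid i\in K]$. The multiplicity of $V_\lambda^*$ in its
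component of degree $\nu=\sum k_i\varpi_i$ is the number of
$b\in B'(\lambda)$ such that
$$
d_i(b)\le k_i\quad(i\in K)\,,\qquad d_i(b)=k_i\quad(i\notin K)\,.
$$
\end{proposition}

\Proof An element of $\Hom_G(V_\lambda^*,\cS_\nu)$ is a function
$\Psi(g,h)=\psi(gv_\nu\otimes hv_{-\nu})$, where
$\psi:V_\nu\otimes V_\nu^*\to V_\lambda$ is $G$-linear. By \cite{PRV}, the
map $\Psi\mapsto\Psi(1,1)$ is an isomorphism onto
$$
\{v\in V_\lambda(0)\mid f_i^{k_i+1}v=0\ \mbox{for all $i$}\}\,.
$$
By (B1), the space $\Hom_G(V_\lambda^*,\cS)$ therefore has a basis
$\Psi_{b,\nu}$, indexed by the $b\in B(\lambda)_0$ and the $\nu$ with
$k_i\ge d_i(b)$ for all $i$. Since $\delta_i(1,1)=1$, we have
$\delta_i\Psi_{b,\nu}=\Psi_{b,\nu+\varpi_i}$. This settles case (I).

Put $w=s_ps_{p+1}$ and $\Theta=f_p^{k_p+k_{p+1}}f_{p+1}^{k_{p+1}}$. The
$f_i$ annihilate $v_{-\nu}$, so $\Theta(v_\nu\otimes v_{-\nu})$ is a
nonzero multiple of $wv_\nu\otimes v_{-\nu}$, and it is annihilated by
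$f_p$. Hence $\Psi$ vanishes on $\Omega$ if and only if
$\Theta\Psi(1,1)=0$. Moreover $f_p\Theta\Psi(1,1)$ is always zero. Taking
$\Psi=\Psi_{b,\nu}$ with $k_i=d_i(b)$ for all $i$, we get from (B1) and
(B2)
$$
\varphi_p\bigl(\tilde f_{p+1}^{\,d_{p+1}(b)}b\bigr)\le d_p(b)+d_{p+1}(b)\,.
$$
Now let $\Psi_{b,\nu}$ be any element of the basis. It follows that
$\Theta b=0$, unless $k_{p+1}=d_{p+1}(b)$, $k_p=d_p(b)$ and $b$ is
$p$-additive. In that case $\Theta b$ is a nonzero multiple of
$\tilde f_p^{\,k_p+k_{p+1}}\tilde f_{p+1}^{\,k_{p+1}}b$, and these vertices
are distinct for distinct $b$. So the $\Psi_{b,\nu}$ with $\Theta b\ne0$
give a basis of $\Hom_G(V_\lambda^*,\cS/I(\Omega))$. This settles case
(II). \cqfd

The homogeneous components of $\cS/I(\Omega)$ are dual to particular
Kostant-Kumar modules \cite{Ku}. A decomposition rule for general modules
of this kind, in terms of paths, is given in \cite{KRV}.

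\section{Young diagrams and covariants}

For a partition $\kappa$ of $kn$ with at most $n$ parts, where $k\ge1$, we
write $\bar\kappa=\kappa-(k^n)$. Thus
$V_{\bar\kappa}=S_\kappa V\otimes\det^{-k}$. The zero weight space of this
module is nonzero, because $\kappa$ dominates $(k^n)$.

\begin{theorem}\label{MISS}
Let $c$ be the number of corners of $\mu$.

{\rm (i)} If $\kappa$ has fewer than $c$ parts, then
$m_{\bar\kappa}(\Ob_\mu;q,t)=0$.

{\rm (ii)} There is a partition $\kappa$ of $n$ with $c$ parts such that
$m_{\bar\kappa}(\Ob_\mu;q,t)\ne0$.

\noindent
In particular, {\rm(\ref{CONJ})} is false whenever $\mu$ is not a
rectangle.
\end{theorem}

\begin{example}{\rm
For $\mu=(2,1)$, the variety $\Ob_\mu$ consists of the pairs
$(v_1\otimes\xi,\,v_2\otimes\xi)$ with $\xi(v_1)=\xi(v_2)=0$. It has no
nonzero covariant with values in $S^3V\otimes\det^{-1}$, although this
module has a zero weight. This is the module for which Ginzburg noticed
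that the centralizer of $\e$ has too many invariants \cite[\S2]{Gi}.}
\end{example}

\Proof (i) Let $\ell<c$ be the number of parts of $\kappa$. We embed
$S_\kappa V$ in $S^{\kappa_1}V\otimes\cdots\otimes S^{\kappa_\ell}V$, and
regard its elements as polynomial functions of $\ell$ linear forms on $V$.
A covariant $\Phi$ then satisfies
$$
\Phi(g\,\e\,g^{-1})(\xi_1,\ldots,\xi_\ell)
=(\det g)^{-k}\,\Phi(\e)(\xi_1g,\ldots,\xi_\ell g)\,.
$$
Fix $\xi_1,\ldots,\xi_\ell$. Since $\ell<c$, they vanish on some nonzero
vector $v$ of $\Ker e_1\cap\Ker e_2$. Let $g_\tau$ multiply $v$ by $\tau$
and fix a complementary hyperplane pointwise. Then $\xi_jg_\tau=\xi_j$ and
$g_\tau e_ig_\tau^{-1}=g_\tau e_i$. For $g=g_\tau$, the left side above is
a polynomial in $\tau$, while the right side is a constant times
$\tau^{-k}$. So this constant is zero. Therefore $\Phi(\e)=0$, and
$\Phi=0$.

(ii) Let $\xi_1,\ldots,\xi_c$ be the coordinate forms on $A_\mu$ attached
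to the corners. The coordinate form of each cell can be written
$\xi_je_1^ae_2^b$. Choose one such expression for each cell, and take the
determinant of the $n$ forms $\xi_jX^aY^b$, where now the $\xi_j$ and the
pair $(X,Y)$ vary. This is a covariant, nonzero at $\e$, with values in a
tensor product of $c$ symmetric powers of $V$, twisted by $\det^{-1}$. The
components of this tensor product have at most $c$ rows, and we conclude
by (i). \cqfd

The duals of the $V_{\bar\kappa}$ with $k=1$ behave differently. Let
$(i_1,j_1),\ldots,(i_n,j_n)$ be the cells of $\mu$, and put
$\Delta_\mu=\det(x_a^{i_b}y_a^{j_b})_{1\le a,b\le n}$. The Garsia-Haiman
ring \cite{GH} is
$$
R_\mu=\C[x_1,y_1,\ldots,x_n,y_n]\,/\,\{f\mid f(\partial)\Delta_\mu=0\}\,.
$$
Haiman \cite{Ha} proved that the bigraded multiplicity in $R_\mu$ of the
irreducible $S_n$-module indexed by $\kappa$ is the modified
Kostka-Macdonald polynomial $\tilde K_{\kappa\mu}(q,t)$. Here $q$ records
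the degree in the $x_a$, which run along the rows of $\mu$.

\begin{theorem}\label{MAC}
Let $\kappa$ be a partition of $n$ with conjugate $\kappa'$, and let
$V_\lambda=V_{\bar\kappa}^*$. For every $\mu$,
$$
m_\lambda(\Ob_\mu;q,t)=\tilde K_{\kappa'\mu}(q,t)\,.
$$
In particular $m_\lambda(\Ob_\mu;1,1)=\dim V_\lambda(0)$.
\end{theorem}

\Proof Consider the covariants of $\Ob_\mu$ with values in
$(V^*)^{\otimes n}\otimes\det$, viewed as multilinear functions of $n$
vectors. They extend to all pairs of matrices, since $G$ is reductive. By
the first fundamental theorem for $SL_n$ \cite{We}, they are spanned by
products of traces of words in $X,Y$ with one determinant
$\det(M_1v_1,\ldots,M_nv_n)$, where the $M_a$ are words. On $\Ob_\mu$, the
matrices commute and nonempty words have trace zero. So the linear map
$f\mapsto\Phi_f$ defined by
$$
\prod_ax_a^{\alpha_a}y_a^{\beta_a}\longmapsto
\det\bigl(X^{\alpha_1}Y^{\beta_1}v_1,\ldots,X^{\alpha_n}Y^{\beta_n}v_n\bigr)
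$$
is onto this space of covariants.

Evaluate $\Phi_f$ at $\e$, and take for $v_a$ the class in $A_\mu$ of a
monomial $m_a(x,y)$. Put $m=\prod_am_a(x_a,y_a)$. The result is the
alternating sum of the coefficients in $fm$ of the $n!$ monomials of
$\Delta_\mu$. Up to a fixed nonzero factor, this is the constant term of
$(fm)(\partial)\Delta_\mu$. As $m$ is arbitrary, $\Phi_f=0$ if and only if
$f(\partial)\Delta_\mu=0$.

The space of covariants is thus $R_\mu$. A permutation of the vectors acts
on it as a permutation of the variables, multiplied by the sign. The
formula now follows from Schur-Weyl duality. At $q=t=1$, both
$\tilde K_{\kappa'\mu}$ and $\dim V_\lambda(0)$ are equal to the number of
standard tableaux of shape $\kappa$. \cqfd

\section{Hooks and bigraded multiplicities}

In this section $\mu=(p+1,1^r)$, with $p,r\ge1$ and $n=p+r+1$. We put
$$
z_i=q^i\quad(i\le p)\,,\qquad z_i=t^{n-i}\quad(i>p)\,,\qquad
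z^{d(b)}=\prod_{i=1}^{n-1}z_i^{d_i(b)}\,.
$$

\begin{theorem}\label{HOOK}
For every $\lambda$, one has

{\rm (i)} $\displaystyle\quad
m_\lambda(\Ob_\mu;q,t)=
\sum_{b\in B(\lambda)_0,\ b\ \text{\rm $p$-additive}}z^{d(b)}\,,$

\medskip
{\rm (ii)} $\displaystyle\quad
m_\lambda(\Ob_\mu\cup\Ob_\mu^T;q,t)=\sum_{b\in B(\lambda)_0}z^{d(b)}\,.$

\medskip\noindent
In particular, $\C[\Ob_\mu\cup\Ob_\mu^T]\simeq\C[G/T]$ as $G$-modules.
\end{theorem}

\begin{example}{\rm
Let $\mu=(3,1)$, so that $p=2$ and $(z_1,z_2,z_3)=(q,q^2,t)$. Take
$\lambda=(2,0,-1,-1)$. The vertices of weight zero are the standard
tableaux of shape $(3,1)$, which we write row by row.
$$
\begin{array}{c|c|c|c|c}
b & (d_1,d_2,d_3) & b'=\tilde f_3^{\,d_3}b & \varphi_2(b') & z^{d(b)}\\ \hline
123/4 & (1,1,0) & 123/4 & 1 & q^3\\
124/3 & (1,0,1) & 124/4 & 1 & qt\\
134/2 & (0,1,1) & 144/2 & 1 & q^2t
\end{array}
$$
Only the last one fails to be $2$-additive. The multiplicity is therefore
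$q^3+qt$ for $\Ob_\mu$, and $q^3+qt+q^2t$ for the union of the two
closures.}
\end{example}

\Proof We work in the variety
$$
\cZ=\{(X,Y)\mid XY=YX=0,\ \rk X\le p,\ \rk Y\le r\}
$$
of pairs of $n\times n$ matrices. Put $c_i=\tr\Lambda^iX$ for $i\le p$, and
$c_i=\tr\Lambda^{n-i}Y$ for $i>p$. The common zeros of the $c_i$ form the
set $\cN$ of nilpotent pairs in $\cZ$. We shall degenerate $\C[\cZ]$ to the
algebra $\cS$, which is the coordinate ring of Vinberg's asymptotic
semigroup \cite{Vi}.

\medskip\noindent
{\it Step 1: the ring $\C[\cZ]$.} This is a variety of circular complexes,
of the kind studied in \cite{Str}. We derive what we need directly. The
group $G\times G$ acts by $(g,h)\cdot(X,Y)=(gXh^{-1},hYg^{-1})$, and the
orbits are given by the two ranks. So $\cZ$ is the closure of the orbit of
$$
\zeta=\bigl({\rm diag}(1^p,0,0^r),\ {\rm diag}(0^p,0,1^r)\bigr)\,.
$$
Let $L=GL_p\times GL_1\times GL_r$, and let $P\supset B$ and
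$P^-\supset B^-$ be the parabolic subgroups with Levi factor $L$. A point
of the open orbit is given by the flags $\im X\subset\Ker Y$ and
$\im Y\subset\Ker X$, together with two isomorphisms of sizes $p$ and $r$.
Hence $\dim\cZ=2\dim G/P+p^2+r^2=n^2-1$.

Let $\Pi_\nu$ be the $L$-equivariant projector of $V_\nu$ onto the
irreducible $L$-module generated by $v_\nu$. The point $\zeta$ is fixed by
the unipotent radical of $P\times P^-$, by the diagonal copy of $L$, and
by the factor $GL_1$ of $L\times\{1\}$. By the Peter-Weyl theorem, every
element of $\C[\cZ]$ is therefore a sum of functions
$$
F_u\bigl((g,h)\cdot\zeta\bigr)=\tr(u\,g\,\Pi_\nu\,h^{-1})\,,\qquad
u\in\End V_\nu\,.
$$
For each $\nu$ these functions form an irreducible $G\times G$-module, and
these modules are pairwise non-isomorphic. They all occur. Indeed, let
$M_i$ be the upper left minor of $X$ of order $i$ if $i\le p$, and the
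lower right minor of $Y$ of order $n-i$ if $i>p$. Then $\prod M_i^{k_i}$
is a nonzero eigenvector of $B^-\times B$ of the required weight. Thus
$$
\C[\cZ]=\bigoplus_\nu\C[\cZ]_\nu\,,
$$
and the bidegree of $\C[\cZ]_\nu$ is recorded by the monomial
$\prod z_i^{k_i}$.

Replacing $\Pi_\nu$ by the projector $\pi_\nu=v_\nu\otimes v_{-\nu}$
defines an isomorphism of $G\times G$-modules
$\sigma:\C[\cZ]_\nu\to\cS_\nu$. The function $c_i$ is $F_u$ for $u$ the
identity of $V_{\varpi_i}$, so $\sigma(c_i)=\delta_i$.

Order the weights lexicographically. For a nonzero $F=\sum F_\nu$, define
the {\it symbol} $\sigma(F)$ as $\sigma(F_\nu)$, where $\nu$ is the
greatest weight with $F_\nu\ne0$. If $\tau$ is a diagonal matrix, the
symbol is the coefficient of the greatest character of $\tau$ in
$F((g\tau,h)\cdot\zeta)$. Hence $\sigma(FF')=\sigma(F)\sigma(F')$.

\medskip\noindent
{\it Step 2: a subvariety of codimension two.} Let
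$\Sigma\subset G\times G$ be the inverse image of $\Omega$, and let $\cW$
be the closure of $\Sigma\cdot\zeta$. By (\ref{OMEGA}), $(g,h)$ lies in
$\Sigma$ if and only if the pair $(X,Y)=(g,h)\cdot\zeta$ satisfies
\begin{equation}\label{KER}
\dim(\Ker X\cap\Ker Y)\ge2\,.
\end{equation}
So $\cW$ is irreducible of dimension $n^2-3$, and it contains $\cO_\mu$.
It does not meet $\cO_\mu^T$, on which the closed condition (\ref{KER})
fails.

The set $\Sigma$ is stable under right multiplication by $L\times L$, and
the $L$-modules $\Pi_\nu V_\nu$ are irreducible and pairwise
non-isomorphic. Therefore $\sum_\nu F_{u_\nu}$ vanishes on $\cW$ if and
only if
$$
\Pi_\nu\,h^{-1}u_\nu\,g\,\Pi_\nu=0\qquad
\mbox{for all $\nu$ and all $(g,h)\in\Sigma$.}
$$
The operators $l\pi_\nu l'$, for $l,l'\in L$, span $\End(\Pi_\nu V_\nu)$.
So this condition says that every $\sigma(F_{u_\nu})$ lies in $I(\Omega)$.
In particular $c_p$ and $c_{p+1}$ vanish on $\cW$, since
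$\Omega\subset D_p\cap D_{p+1}$.

\medskip\noindent
{\it Step 3: the nilpotent pairs.} Put $\cY=\cZ$ in case (I) of
Section~\ref{FLAGS}, and $\cY=\cW$ in case (II). Write $\cS'$ for the
corresponding domain $\cS$ or $\cS/I(\Omega)$. By Steps 1 and 2, we have
$\C[\cY]=\bigoplus\C[\cY]_\nu$ with $\C[\cY]_\nu\simeq\cS'_\nu$, and
nonzero elements of $\C[\cY]$ have multiplicative symbols in $\cS'$. The
set $\cY\cap\cN$ is the zero set of the ideal $J$ of $\C[\cY]$ generated
by the $c_i$, $i\in K$. Let $J'$ be the ideal of $\cS'$ generated by the
$\delta_i$, $i\in K$.

Take a homogeneous basis of $\cS'$ over $\C[\delta_i\mid i\in K]$, as in
Proposition~\ref{FREE}, and lift it to elements $H_\alpha$ of the
$\C[\cY]_\nu$. The products of the $H_\alpha$ with the monomials in the
$c_i$, $i\in K$, have symbols which form a linear basis of $\cS'$. Each
bidegree contains finitely many $\nu$, so these products form a linear
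basis of $\C[\cY]$. Thus $\C[\cY]$ is free over $\C[c_i\mid i\in K]$.
Moreover, every nonzero element of $J$ has its symbol in $J'$, and no
nonzero linear combination $H$ of the $H_\alpha$ has its symbol in $J'$.

By Lemma~\ref{SUM}, $J'$ is the ideal of a closed subset of $\cF$. Hence
no power of $\sigma(H)$ lies in $J'$, and no power of $H$ lies in $J$. So
$J$ is a radical ideal, and Proposition~\ref{FREE} gives
\begin{equation}\label{COUNT}
m_\lambda(\cY\cap\cN;q,t)=m_\lambda(\cY;q,t)\prod_{i\in K}(1-z_i)
=\sum_{b\in B'(\lambda)}z^{d(b)}\,.
\end{equation}

\medskip\noindent
{\it Step 4: the components.} Every component of $\cY\cap\cN$ has dimension
at least $\dim\cY-|K|=n^2-n$. We claim that
\begin{equation}\label{SMALL}
\dim\bigl(\cN\setminus(\cO_\mu\cup\cO_\mu^T)\bigr)<n^2-n\,.
\end{equation}
This gives $\cN=\Ob_\mu\cup\Ob_\mu^T$ and, by Step 2,
$\cW\cap\cN=\Ob_\mu$. The theorem then follows from (\ref{COUNT}).

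Let $(X,Y)\in\cN$. Suppose that $X$ has $k$ Jordan blocks, of which $s$
have size at least $2$. Then $k\ge r+1$, and the conjugacy class of $X$
has dimension at most $n^2-k^2-s^2-(n-k-s)$.

The matrix $Y$ is a map $V/\im X\to\Ker X$, and the natural map
$\Ker X\to V/\im X$ has rank $k-s$. Choose bases in which the latter is
${\rm diag}(0^s,1^{k-s})$. Then $Y$ becomes a $k\times k$ matrix whose
lower right block $N$, of size $k-s$, is nilpotent. Write
$\rk Y=k-\gamma$, so that $\gamma\ge k-r\ge1$.

The pairs of matrices of sizes $a\times b$ and $b\times a$ with nilpotent
product form a variety of codimension $\min(a,b)$. Indeed, this is the
nilpotent cone of the symmetric pair $(GL_{a+b},GL_a\times GL_b)$
\cite{KR}. Factor $Y$ through $\C^{k-\gamma}$, which can be done uniquely
up to $GL_{k-\gamma}$. For fixed $X$ and $\gamma$, the possible $Y$
therefore form a set of dimension at most
$$
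2k(k-\gamma)-\min(k-s,k-\gamma)-(k-\gamma)^2
=k^2-k-\gamma^2+\max(s,\gamma)\,.
$$
The corresponding pairs $(X,Y)$ form a set of dimension at most
$$
n^2-n-\bigl(s^2-s+\gamma^2-\max(s,\gamma)\bigr)\,.
$$
This is less than $n^2-n$, unless $\gamma=1$ and $s\le1$.

In the remaining case $k=r+1$, $\rk X=p$ and $s=1$. The class of $X$ has
dimension $n^2-n-(r^2+r)$, and
$$
Y=\begin{pmatrix}y&v\\ v'&N\end{pmatrix}\,,
$$
with $N$ nilpotent of size $r$. If the last $r$ rows are independent, then
$\im X+\im Y$ has codimension $1$ in $V$. So $V$ is a cyclic
$\C[x,y]$-module, annihilated by $xy$, $x^{p+1}$ and $y^{r+1}$. It is then
isomorphic to $A_\mu$, and $(X,Y)\in\cO_\mu$. Dually, if the last $r$
columns are independent, then $(X,Y)\in\cO_\mu^T$.

Otherwise, either $N$ is not regular, or $N$ is regular and each of $v$,
$v'$ lies in a hyperplane determined by $N$. Both conditions have
codimension at least $2$. So these $Y$ form a set of dimension at most
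$(r^2-r)+2r+1-2<r^2+r$. This proves (\ref{SMALL}). \cqfd

\noindent
{\bf Remark}

\medskip\noindent
The sum in (ii) is a specialization of the multivariate polynomial
$\sum_b\prod_ix_i^{d_i(b)}$ introduced in \cite{LLT}, where $x_i=q^i$ was
shown to give the generalized exponents. The summation over $\nu$ behind
(\ref{COUNT}) is the one used in \cite{LL} to give a second proof of that
result. On standard tableaux, our specialization is Stembridge's formula
\cite{Ste} for the Kostka-Macdonald polynomials of hooks.

\section{Orthogonal pairs}\label{SO}

Let now $n=p+r+1$ with $p,r\ge1$, and let $V=U_1\oplus U_2$ be an
orthogonal sum of nondegenerate quadratic spaces of dimensions $2p+1$ and
$2r+1$. Put $G=SO(V)$, and let $e_i$ be a principal nilpotent element of
$\mathfrak{so}(U_i)$. The centralizer of $\e=(e_1,e_2)$ in
$$
\mathfrak{so}(V)=\mathfrak{so}(U_1)\oplus\mathfrak{so}(U_2)
\oplus(U_1\otimes U_2)
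$$
has dimension $p+r+1$, so $\e$ is a principal nilpotent pair.

\begin{theorem}\label{ORTH}
For these pairs, $\C[\Ob_\e]\simeq\C[G/T]$ as $G$-modules.
\end{theorem}

\begin{example}{\rm
For $p=r=1$, the isomorphism $\mathfrak{so}_6\simeq\mathfrak{sl}_4$ sends
$\e$ to the pair of the diagram $(2,2)$. So (\ref{CONJ}) holds for this
diagram.}
\end{example}

\Proof We follow the method of Kraft and Procesi \cite{KP}, and realize
$\Ob_\e$ as a quotient of a complete intersection. Let $E_1$ and $E_2$ be
symplectic spaces of dimensions $2p$ and $2r$. Put $E=E_1\oplus E_2$,
$m=\dim E=2n-2$, and $H=Sp(E_1)\times Sp(E_2)$. For
$a=(a_1,a_2)\in M=\Hom(E,V)$, define $a^*$ by
$\langle a^*v,w\rangle=(v,aw)$. The map $a\mapsto a^*a\in\mathfrak{sp}(E)$
records the symmetric form induced by $a$ on $E$. It is a submersion at
every injective $a$.

Let $\chi$ be the list of the $p+r$ basic invariants of
$a_1^*a_1\in\mathfrak{sp}(E_1)$ and $a_2^*a_2\in\mathfrak{sp}(E_2)$. Let
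$M_\xi$ be the subscheme of $M$ defined by
$$
a_1^*a_2=0\,,\qquad\chi(a)=\xi\,.
$$
Every component of $M_0$ has dimension at least
$$
D=2nm-\binom{m+1}{2}+\dim\cN_1+\dim\cN_2\,,
$$
where $\cN_i$ is the nilpotent cone of $\mathfrak{sp}(E_i)$.

Stratify $M_0$ by $s_i=\dim\Ker a_i^*a_i\ge1$ and $c=\dim\Ker a$, and put
$s=s_1+s_2$. Let $N\in\cN_1$ have Jordan type $\pi$, with $s_1$ parts.
Twice the dimension of its centralizer is $\sum_j(\pi'_j)^2$ plus the
number of odd parts of $\pi$ \cite[\S6.1]{CM}. With $u=\pi'_2$, this is at
least
$$
s_1^2+u^2+(2p-s_1-u)+(s_1-u)\ \ge\ 2p+s_1^2-1\,.
$$
So the class of $N$ has codimension at least $(s_1^2-1)/2$ in $\cN_1$. The
same holds for $\cN_2$.

When $a^*a$ is fixed, $a$ is given by a subspace of dimension $c$ of
$\Ker a^*a$, and by an injective isometry from the quotient to $V$. These
data form a set of dimension at most
$$
c(s-c)+2n(m-c)-\binom{m-c+1}{2}\,.
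$$
Hence the stratum has dimension at most
$$
D+\frac{c(2s-3-3c)}{2}-\frac{s_1^2+s_2^2-2}{2}\,.
$$
If $s=2$, this is less than $D$ for $c>0$. If $s\ge3$, it is at most
$D+(2s-3)^2/24-(s^2/4-1)$, which is also less than $D$.

So $M_0$ is a complete intersection, and the open set ${\cal U}$ on which
$a$ is injective and both $a_i^*a_i$ are regular is dense in it. The basic
invariants have independent differentials at regular elements \cite{Ko},
so the scheme $M_0$ is smooth along ${\cal U}$. Therefore $M_0$ is
reduced.

By the first fundamental theorem for symplectic groups \cite{We}, the ring
$\C[M_0]^H$ is generated by the entries of $(a_1a_1^*,a_2a_2^*)$. It is
thus the coordinate ring of the closure of the image of ${\cal U}$ in
$\g\times\g$. This image contains $\e$. To see it, take $E_i=\im e_i$,
with the symplectic form $\langle e_iv,w\rangle=(v,w)$, and let $a_i$ be
the inclusion. By Witt's theorem, $O(V)\times H$ is transitive on
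${\cal U}$, so the image is the $O(V)$-orbit of $\e$. The element $(-1,1)$
of $O(U_1)\times O(U_2)$ fixes $\e$ and has determinant $-1$. Hence this
orbit is $\cO_\e$, and
$$
\C[M_0]^H=\C[\Ob_\e]\,.
$$

The homogeneous equations of $M_0$ form a regular sequence. So the ring
$\C[M]/(a_1^*a_2)$ is free over $\C[\chi]$. By complete reducibility, all
the $\C[M_\xi]$ are then isomorphic as $G\times H$-modules.

Choose $\xi$ so that both $a_i^*a_i$ are regular semisimple and invertible
on $M_\xi$. Then $M_\xi$ is smooth, and the orthogonal complement of
$\im a$ is a nondegenerate plane. By Witt's theorem again, $G\times H$ is
transitive on $M_\xi$. The stabilizer of $a$ is the product of a maximal
torus of $H$ with the rotations of this plane, and it projects
isomorphically onto a maximal torus of $G$. Therefore
$\C[M_\xi]^H\simeq\C[G/T]$. \cqfd

\noindent
{\bf Remarks}

\medskip\noindent
{\bf 1.} Passing to the normalization of $\Ob_\mu$ does not restore
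(\ref{CONJ}). A covariant of $\cO_\mu$ whose coordinates are integral over
$\C[\Ob_\mu]$ stays bounded along $g_\tau\e g_\tau^{-1}$ as $\tau\to0$,
and this is all that the proof of Theorem~\ref{MISS} (i) uses.

\smallskip\noindent
{\bf 2.} Two questions remain open in type $A$. We do not know whether
(\ref{CONJ}) holds for the rectangles other than rows, columns and
$(2,2)$. Nor do we know whether $\C[\Ob_\mu\cup\Ob_\mu^T]$ is isomorphic
to $\C[G/T]$ when $\mu$ is neither a hook nor a rectangle.

\end{document}
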